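\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Every 1-Planar Graph Has a\\ Rectangle Visibility Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a rectangle visibility representation (RVR), vertices are disjoint axis-aligned rectangles and edges are horizontal or vertical lines of sight. Some 1-planar graphs have no RVR with at most one crossing per edge, and the simplest vertex shape known to suffice for all 1-planar graphs was a T. We prove that rectangles always suffice if the crossings are unrestricted. Given a 1-planar embedding, the representation is found in linear time and fits on a $2n\times 2n$ grid. This answers, in a stronger form, the question of Angelini, Bekos, Kaufmann and Montecchiani whether all 1-planar graphs have 2.5D box visibility representations. We also consider the setting where the embedding must be kept and vertices may be orthogonal polygons. For 3-connected 1-plane graphs we show that four reflex corners per vertex are enough. This is optimal, and closes the gap left by Liotta, Montecchiani and Tappini.
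\end{abstract}

% ==================================================================
\section{Introduction}
% ==================================================================

A visibility representation draws the vertices of a graph as disjoint shapes, and each edge as a horizontal or vertical segment that joins two shapes and avoids all others. Edges then have no bends, and they can cross only at right angles. The basic question is how simple the shapes can be for a given class of graphs.

For planar graphs, horizontal bars and vertical edges are enough \cite{TT86,Wis85}. The next simplest shape is the rectangle, which gives the \emph{rectangle visibility representations} (RVRs). A graph with an RVR is a union of two planar graphs and has at most $6n-20$ edges \cite{HSV99}, and recognizing such graphs is NP-hard \cite{She96}.

This paper is about \emph{1-planar graphs}, which can be drawn with at most one crossing per edge. They are unions of two planar graphs and have at most $4n-8$ edges \cite{PT97}. Biedl, Liotta and Montecchiani \cite{BLM} proved that a 1-planar embedding can be realized by an RVR exactly when it avoids three configurations, called B, W and T. They also gave 3-connected graphs in which every 1-planar embedding has linearly many T-configurations. These results concern RVRs that are themselves 1-planar drawings. They do not tell us whether every 1-planar graph has some RVR.

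The known constructions for all 1-planar graphs use more powerful models. Brandenburg \cite{Bra14} and Evans et al.\ \cite{EKLMW14} let a line of sight pass through one bar. Brandenburg \cite{Bra18} represents the vertices by T-shapes. Simpler shapes were known for the subclass of IC-planar graphs, where no two crossings share an end: L-shapes \cite{LM16} and rectangles \cite{Bra18}. Angelini, Bekos, Kaufmann and Montecchiani \cite{ABKM17} use parallel rectangles in three dimensions. They ask whether every 1-planar graph has a \emph{2.5D box visibility representation}. In this model, introduced by Arleo et al.\ \cite{Arleo18}, vertices are boxes standing on a common plane, and lines of sight run in the two axis directions of that plane.

Our main result is that the extra power is not needed: \emph{every 1-planar graph has an RVR} (Theorem~\ref{th:main}). Hence the answer to the question of Angelini et al.\ is positive, even with boxes of equal height, and L-shapes of a single orientation can replace the T-shapes.

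The proof rests on the central idea of Biedl et al.\ \cite{BLM}. They replace each crossing by a vertex of degree four and compute a rectangular dual of each 4-connected piece. Such a vertex is forced to have one neighbor on each side of its rectangle, so it can be turned back into a crossing. Each piece is merged into a region bounded on three sides by the vertices of a separating triangle. The method requires that no crossing lie at the fourth, open side, and a T-configuration has a crossing at every candidate side. Our new step handles a crossing at the open side. One of its ends becomes a floor under the whole piece, and the one edge that is then missing runs through a gap just above the floor. Any side of a triangle may now be the open one, and we can even open two opposite sides at once.

We then turn to representations that keep a given embedding. For these, Di Giacomo et al.\ \cite{DG18} allow orthogonal polygons as vertices. The \emph{vertex complexity} is the largest number of reflex corners of a polygon. They show that it can be linear for 2-connected 1-plane graphs, and that its worst-case value for 3-connected 1-plane graphs is between 2 and 12. Liotta, Montecchiani and Tappini \cite{LMT21} narrowed this to 4 or 5. We prove that the value is 4 (Theorem~\ref{th:four}). Here we use the other tool of \cite{BLM}, counting angles around B-, W- and T-configurations, and apply it to the cuts of a flow network.

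\medskip\noindent\textbf{Paper structure.} Section~\ref{se:prelim} fixes the terminology and prepares rectangular duals. Section~\ref{se:variable} constructs RVRs of all 1-planar graphs, and Section~\ref{se:fixed} treats fixed embeddings. Section~\ref{se:concl} lists open problems.

% ==================================================================
\section{Definitions and Basic Results}\label{se:prelim}
% ==================================================================

\subsection{Graphs and visibility representations}

Graphs are simple unless we call them multigraphs. In a drawing, two edges share at most one point, which is a common end or a proper crossing. A \emph{1-plane} graph is a graph together with an embedding, including a choice of outer face, in which each edge is crossed at most once. Its \emph{planarization} $G_p$ has a \emph{dummy-vertex} in place of each crossing; the other vertices are \emph{original}. The graph $G_p$ is simple, and no two of its dummy-vertices are adjacent.

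Rectangles are closed, axis-aligned, and of positive width and height. Consider finitely many disjoint rectangles. A \emph{line of sight} between two of them is a horizontal or vertical segment that ends on them, not at corners, and meets no rectangle elsewhere. All sufficiently close parallel segments between the two rectangles are then lines of sight too, so visibilities have positive width.

An \emph{RVR} of $G$ assigns disjoint rectangles to the vertices so that the ends of each edge are joined by a line of sight. As in \cite{BLM}, non-adjacent vertices may also see each other; this is often called the weak model. Thus an RVR of a graph gives one of each subgraph.

A \emph{tripod} for three vertices consists of a point outside all rectangles, its \emph{center}, and three axis-parallel segments from the center to non-corner points of their three rectangles. The segments may meet no rectangle elsewhere. Two of the three segments necessarily point in opposite directions.

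\subsection{Rectangular duals}

We use the following classical result.

\begin{theorem}[Ko\'zmi\'nski and Kinnen \cite{KK85}; Kant and He \cite{KH97}]\label{th:dual}
Let $P$ be a plane graph whose outer face is bounded by a chordless cycle $v_W,v_N,v_E,v_S$, whose inner faces are triangles, and in which every 3-cycle bounds a face. Then some rectangle $Q$ can be tiled with one rectangle per inner vertex so that:
\begin{itemize}
\item no four tiles have a common point;
\item two tiles share a segment of positive length if and only if their vertices are adjacent;
\item a tile touches the left, top, right or bottom side of $Q$ if and only if its vertex is adjacent to $v_W$, $v_N$, $v_E$ or $v_S$, respectively;
\item the contacts around each tile follow the cyclic order of the edges at its vertex.
\end{itemize}
Such a tiling, with integer coordinates in $O(|V(P)|)$, can be computed in linear time.
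\end{theorem}

We surround $Q$ by four \emph{outer tiles} of thickness 1. Those of $v_N$ and $v_S$ lie above and below $Q$ and have the width of $Q$. Those of $v_W$ and $v_E$ lie to the left and right and span the full height. Now every edge of $P$ is a contact. A \emph{retraction} moves each side of each tile inward by its own amount from $(0,\frac18]$. We write $R_v$ for the resulting rectangle of $v$. Parts (a) and (b) below are the retraction step and the 4-sides-condition of \cite{BLM}.

\begin{lemma}\label{le:retract}
Every retraction has the following properties.
\begin{enumerate}
\item[(a)] Each edge of $P$ has a line of sight.
\item[(b)] Let $x$ be an inner vertex with exactly four neighbors $p,q,r,s$, in this cyclic order. After $R_x$ is deleted, $p$ sees $r$ and $q$ sees $s$.
\item[(c)] The vertices of each inner face of $P$ have a tripod with center in $Q$.
\end{enumerate}
\end{lemma}

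\begin{proof}
For (a), cross the common segment of the two tiles at its midpoint.

For (b), each side of the tile of $x$ touches another tile. As there are only four neighbors, each side is covered by exactly one of them, and opposite neighbors cover opposite sides. The horizontal and vertical lines through the center of the tile give the two lines of sight.

For (c), the three tiles intersect pairwise. Being axis-aligned rectangles, they have a common point $o$, and no other tile contains $o$. So $o$ is a corner of two of them and lies in the interior of a side of the third. The first two share a segment of length at least 1 that starts at $o$. Take as center the point of this segment at distance $\frac12$ from $o$. It sees the first two rectangles in the directions perpendicular to the segment, and it sees the third through $o$.

At least one of the first two tiles is inner. This is clear if at most one of the three is outer. If two are outer, then $o$ is a corner of $Q$, and hence a corner of the inner tile. So the center lies in $Q$.
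\end{proof}

% ==================================================================
\section{Variable Embedding Setting}\label{se:variable}
% ==================================================================

\subsection{Background}

It is standard to enclose each crossing of a 1-plane graph in a 4-cycle of uncrossed edges, forming a \emph{kite}; see e.g.\ \cite{ABK13,Bra14,BLM}. We use the following version. The \emph{diagonals} of a face bounded by a 4-cycle (a \emph{4-face}) are its two pairs of opposite vertices.

\begin{definition}
A \emph{skeleton} is a connected loopless multigraph $H$, embedded in the sphere without crossings, such that each face is bounded by a cycle of length 3 or 4, and
\begin{enumerate}
\item[$(*)$] no diagonal is a pair of adjacent vertices, and no pair is a diagonal of two faces.
\end{enumerate}
We denote by $H^+$ the simple graph on $V(H)$ whose edges are the adjacent pairs and the diagonals of $H$.
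\end{definition}

\begin{lemma}\label{le:skeleton}
Let $G$ be a 1-plane graph with $n\ge2$ vertices. In $O(n)$ time we can find a skeleton $H$ of size $O(n)$ such that $G$ is a subgraph of $H^+$.
\end{lemma}

\begin{proof}
At each crossing, add four uncrossed edges that join consecutive ends and closely follow the crossing edges. Do this even if parallel edges arise. Then delete the two crossing edges, which become the diagonals of a 4-face. Add edges in the other faces to make the multigraph connected. In each face that does not come from a crossing, put a new vertex and join it to every angle of the face. Since there are no loops, this creates only faces bounded by 3-cycles.

The diagonals are distinct edges of $G$, so no pair is a diagonal twice. If one diagonal of a 4-face is a pair of adjacent vertices, insert the other diagonal as an edge that splits the face into two triangles. The new edge is not a diagonal of another face, so one pass establishes $(*)$. All edges of $G$ remain in $H^+$. The faces to be split are found by radix sorting the edges and diagonals.
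\end{proof}

\subsection{Main result and outline}

\begin{theorem}\label{th:main}
Every 1-planar graph $G$ has an RVR. If $G$ has $n$ vertices and a 1-planar embedding is given, then an RVR whose rectangles have coordinates in $\{1,\dots,2n\}$ can be computed in $O(n)$ time.
\end{theorem}

\begin{corollary}\label{co:shapes}
Every 1-planar graph has a 2.5D box visibility representation with boxes of equal height. It also has a (weak) visibility representation in which each vertex is a horizontal and a vertical segment joined at their left and bottom ends.
\end{corollary}

\begin{proof}
For the first claim, extrude all rectangles to height 1. For the second, keep only the left and bottom sides of each rectangle, and prolong the lines of sight through the former interiors.
\end{proof}

We prove Theorem~\ref{th:main} by representing $H^+$ for an arbitrary skeleton $H$. Section~\ref{sse:merge} shows how to insert one representation into another. Section~\ref{sse:core} contains the main step, for simple skeletons without separating triangles. Section~\ref{sse:general} removes both assumptions, and Section~\ref{sse:time} bounds the area and the running time.

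\subsection{Layouts and merging}\label{sse:merge}

Consider a graph with two or three distinguished vertices, listed as $(y,z)$ or $(y,z,u)$ and called \emph{terminals}. A \emph{layout} of it lives in an open axis-aligned box. The left side of the box represents $y$, the right side represents $z$, and the top side represents $u$ if there is a third terminal. The other vertices are disjoint rectangles in the box. Lines of sight and tripods may end on the terminal sides. We require a line of sight for each edge that has a non-terminal end. Note that $y$ always sees $z$, close to the bottom of the box.

Tripods play the part of the feasible regions of \cite{BLM}.

\begin{lemma}\label{le:merge}
Let $\Gamma$ be a layout, and let $\Sigma$ be a finite set of lines of sight and tripods in $\Gamma$. Let $\Gamma'$ be a layout whose non-terminal vertices do not occur in $\Gamma$. Suppose that one of the following holds:
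\begin{itemize}
\item $\Gamma'$ has terminals $(p,q)$, and $\Gamma$ has a line of sight between $p$ and $q$; or
\item $\Gamma'$ has terminals $(p,q,r)$, and $\Gamma$ has a tripod for them in which $p$ and $q$ are opposite.
\end{itemize}
Then the rectangles of $\Gamma'$ can be added to $\Gamma$ so that all members of $\Sigma$ survive, and each line of sight or tripod of $\Gamma'$ yields one for the same vertices.
\end{lemma}

\begin{proof}
Let $o$ be an interior point of the line of sight, or the center of the tripod. All points of a small open square around $o$ lie outside the rectangles and see the terminals of $\Gamma'$ in the same directions as $o$ does. Choose a box $B'$ in this square that avoids the finitely many segments of $\Sigma$.

Map the box of $\Gamma'$ onto $B'$, by a symmetry of the square followed by scaling and translation, so that each terminal side faces its vertex in $\Gamma$. Prolong each segment that ends on a terminal side until it reaches that vertex. The prolongation misses the new rectangles because it lies outside $B'$. It misses the old ones by the choice of the square.
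\end{proof}

\subsection{Skeletons without separating triangles}\label{sse:core}

Let $H$ be a simple skeleton. A \emph{separating triangle} is a 3-cycle of $H$ that bounds no face. A \emph{root} of $H$ is one of the following:
\begin{itemize}
\item a triangular face, with its vertices listed in any order $(y,z,u)$;
\item an edge $(y,z)$ that lies in no 3-cycle of $H$.
\end{itemize}
A layout of $H^+$ with these terminals is \emph{complete} if every triangular face of $H$, other than the root, has a tripod.

\begin{lemma}\label{le:core}
If $H$ is a simple skeleton without separating triangles, then $H^+$ has a complete layout for every root.
\end{lemma}

The proof takes the rest of this subsection. Call a face a \emph{flank} if it is incident to the edge $yz$ and is not the root. A face root has one flank. An edge root has two, and both are 4-faces.

\subsubsection{Three small cases}

Suppose the root is a face $(y,z,u)$. We treat three skeletons directly, in the box $(0,10)^2$.
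\begin{itemize}
\item If $H$ is a triangle, the empty layout is complete.
\item If $H=K_4$, with fourth vertex $b$, use $R_b=[1,8]\times[1,2]$. The points $(\frac12,\frac32)$, $(9,\frac32)$ and $(5,\frac12)$ are centers of tripods for $yub$, $zub$ and $yzb$.
\item If $H$ is the wheel with hub $u$ and rim $y,a,b,z$, use the same $R_b$ and $R_a=[2,4]\times[4,6]$. Then $a$ and $b$ see each other and all three terminals. The points $(1,5)$, $(6,5)$ and $(9,\frac32)$ are centers of tripods for $uya$, $uab$ and $ubz$.
\end{itemize}
From now on we exclude these three cases.

\subsubsection{Choosing the floor and the ceiling}

Let $y,a,b,z$ be the boundary of a flank that is a 4-face. Call its diagonal $yb$ \emph{blocked} if $y$ and $b$ have a common neighbor in $H$ outside this face. Define blocking of $za$ in the same way.

At most one of the two diagonals is blocked. Otherwise there are paths $y,c,b$ and $a,c',z$ with $c,c'$ not on the face. Their ends alternate around the face, so planarity gives $c=c'$. Then $c$ is adjacent to all of $y,a,b,z$. In particular $yz$ lies in a 3-cycle, so the root is a face. The four 3-cycles formed by $c$ and the edges of the flank all bound faces. Hence $H$ is the excluded wheel, with $c=u$.

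We will split each 4-face flank by an unblocked diagonal and then delete $yz$. This merges two triangles into a face bounded by a 4-cycle $y,v_N,z,v_S$, where $v_N=u$ for a face root. We claim that the diagonals can be chosen so that $v_N$ and $v_S$ are distinct and not adjacent in $H$.

\medskip\noindent\emph{Face root, triangular flank $y,b,z$.} Here $v_S=b$, and $b\ne u$ because $H$ is not a triangle. If $b$ were adjacent to $u$, then $ybu$ and $zbu$ would bound faces and $H$ would be $K_4$.

\medskip\noindent\emph{Face root, flank $y,a,b,z$.} By $(*)$ we have $u\notin\{a,b\}$. By the symmetry between $y$ and $z$, assume that $yb$ is unblocked, and choose it. Then $v_S=b$. The vertex $u$ is not adjacent to $b$, since it would block $yb$.

\medskip\noindent\emph{Edge root, flanks $y,a,b,z$ and $y,a',b',z$.} By $(*)$ the vertices $a,b,a',b'$ are distinct. Again assume that $yb$ is unblocked and choose it, so $v_S=b$. Then $a'$ is not adjacent to $b$, since it would block $yb$. If $za'$ is unblocked, choose it, and $v_N=a'$ is as required.

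If $za'$ is blocked, choose $yb'$, so that $v_N=b'$. Suppose that $b$ and $b'$ are adjacent. Then $zbb'$ bounds a face, so the only neighbors of $z$ are $y,b,b'$. The vertex that blocks $za'$ must therefore be $b$. But $a'$ is not adjacent to $b$, a contradiction. This proves the claim.

\subsubsection{Planarizing}

Let $H'$ be the graph obtained by adding the chosen diagonals and deleting $yz$. Take $y,v_N,z,v_S$ as its outer face. By $(*)$ and the claim, $H'$ is simple and its outer cycle is chordless.

Every 3-cycle of $H'$ bounds a face. If it uses no added diagonal, then it bounds a face of $H$ not incident to $yz$, and this face is still present in $H'$. Otherwise, up to symmetry, it is $y,b,c$, where $yb$ was added in the flank $y,a,b,z$. We have $c\neq z$ since $yz$ was deleted. Each added diagonal is incident to $y$ or $z$, so $bc$ is an edge of $H$. If $yc$ were the other added diagonal, then $\{b,c\}=\{v_N,v_S\}$, contrary to the claim. So $c$ is a common neighbor of $y$ and $b$ in $H$. As $yb$ is unblocked, $c=a$, and $y,a,b$ is a face.

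Put a dummy-vertex in each inner 4-face of $H'$, join it to the four vertices of the face, and call the result $P$. By $(*)$, opposite vertices of such a face are not adjacent in $H'$. So every 3-cycle through a dummy-vertex also bounds a face. Thus Theorem~\ref{th:dual} applies to $P$, with $v_W=y$ and $v_E=z$.

\subsubsection{Drawing and restoring the missing edges}

Each split flank has one vertex outside $\{y,z,v_N,v_S\}$, which we call its \emph{spare vertex}. This is an inner vertex of $P$, and it is adjacent to the one of $v_N,v_S$ that lies on the flank. The unused diagonal of the flank joins the spare vertex to $y$ or $z$. If two flanks were split, their spare vertices are distinct.

Retract all sides of all tiles by $\frac18$, with one exception per split flank. For the flank containing $v_S$, the bottom side of its spare vertex is retracted by only $\frac1{16}$. For a flank containing $v_N$, the same is done with the top side of its spare vertex. Then delete the rectangles of the dummy-vertices.

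By Lemma~\ref{le:retract}(a,b), all edges of $H'$ and all diagonals of its inner 4-faces have lines of sight. It remains to represent the unused diagonals of the flanks.

Let $a$ be the spare vertex of a split flank containing $v_S$, and let the bottom of $Q$ be at height 0. The tile of $a$ touches the bottom of $Q$, so $R_a$ reaches down to height $\frac1{16}$. All other inner rectangles, and $R_{v_N}$, lie at height at least $\frac18$, while $R_{v_S}$ lies below 0. Hence $a$ sees both $y$ and $z$ along the horizontal line at height $\frac3{32}$. A flank containing $v_N$ is symmetric.

Finally we define the box $B$ of the layout. Its left side is on the line through the right side of $R_y$, and its right side is on the line through the left side of $R_z$. Its bottom is at the bottom of the outer tile of $v_S$. Its top is at the bottom of $R_u$ for a face root, and at the top of the outer tile of $v_N$ for an edge root. Then $B$ contains $Q$ and all non-terminal rectangles. An axis-parallel segment from a point of $B$ to a terminal rectangle ends on the corresponding side of $B$. So replacing the terminal rectangles by these sides gives a layout of $H^+$.

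A triangular face of $H$ that is neither the root nor a flank is an inner face of $P$, so it has a tripod by Lemma~\ref{le:retract}(c). A triangular flank has a tripod centered just below $R_{v_S}$. The layout is therefore complete, which proves Lemma~\ref{le:core}.\qed

\subsection{Separating triangles and parallel edges}\label{sse:general}

Cutting a simple skeleton along a 3-cycle gives two simple skeletons, one for each closed side, and the cycle bounds a face in both. Property $(*)$ is inherited, and every 4-face belongs to one of the two.

\begin{lemma}\label{le:simple}
If $H$ is a simple skeleton, then $H^+$ has a complete layout for every root.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. By Lemma~\ref{le:core} we may assume that $H$ has a separating triangle $\Delta$. Cut along $\Delta$ to get $H_1$, which contains the root, and $H_2$. This is well defined because a root edge is not on $\Delta$. Both skeletons have fewer vertices than $H$.

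A complete layout of $H_1^+$ has a tripod for the face $\Delta$. Name its vertices $p,q,r$ so that $p$ and $q$ are opposite. Since a face root may be listed in any order, $H_2^+$ has a complete layout with terminals $(p,q,r)$. Merge the two layouts by Lemma~\ref{le:merge}, where $\Sigma$ contains one line of sight for each represented edge of $H_1^+$ and one tripod for each non-root triangular face of $H_1$. The result is a complete layout of $H^+$.
\end{proof}

\begin{lemma}\label{le:all}
For every skeleton $H$ and every edge $yz$ of $H$, the graph $H^+$ has a layout with terminals $(y,z)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is simple. If $yz$ is in no 3-cycle, apply Lemma~\ref{le:simple}. Otherwise cut $H$ along a 3-cycle $y,z,c$; one of the two parts may be just this triangle. By Lemma~\ref{le:simple}, each part has a layout with terminals $(y,z,c)$. Start with a layout with terminals $(y,z)$ whose only rectangle is that of $c$. A point below this rectangle and a point above it are centers of tripods in which $y$ and $z$ are opposite. Merge one part at each of them.

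For multigraphs we use induction on the number of vertices. Let $e_1,e_2$ be parallel edges with ends $p,q$. They bound two disks, and each disk has a vertex in its interior because no face has length 2. Take the part of $H$ in each closed disk and identify $e_1$ with $e_2$. No face of $H$ is incident to both edges, so this gives two skeletons $H_1,H_2$ with fewer vertices. Choose the names so that $H_1$ contains the edge $yz$.

By induction, $H_1^+$ has a layout with terminals $(y,z)$, and $H_2^+$ has one with terminals $(p,q)$. In the first layout $p$ sees $q$, even if $\{p,q\}=\{y,z\}$. Merge the two by Lemma~\ref{le:merge}, keeping a line of sight for every edge.
\end{proof}

Now let $G$ be 1-planar with at least two vertices. Apply Lemma~\ref{le:skeleton} and then Lemma~\ref{le:all}. Thicken the two terminal sides outward into rectangles, and delete the vertices that are not in $G$. This gives an RVR of $G$.

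\subsection{Area and run-time considerations}\label{sse:time}

Visibility depends only on the order of the coordinates of the rectangle sides. Replacing the $x$-coordinates and the $y$-coordinates by their ranks therefore gives an RVR with coordinates in $\{1,\dots,2n\}$. Its lines of sight can be put at half-integer coordinates.

For the running time, we first cut the skeleton at all parallel edges. This takes linear time: we radix sort the edges by their ends and relink the cyclic orders. In each simple piece we look once for the 3-cycle used in Lemma~\ref{le:all}. Adding a dummy-vertex to every 4-face turns a simple skeleton into a triangulation, and by $(*)$ this creates no new separating triangle. So Kant's linear-time construction of the 4-block tree \cite{Kan97} performs the remaining cuts. There are $O(n)$ cuts, each duplicating a constant number of vertices and edges, so the pieces have total size $O(n)$.

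We draw the pieces top-down, so that the tripod of the parent determines the order of the terminals of the child. The construction of Section~\ref{sse:core} takes time linear in the size of a piece. We record the rectangles and the box, one line of sight with an interior point for each edge, and one tripod for each non-root triangular face. All these coordinates can be taken as multiples of $\frac1{32}$ in a range linear in the size of the piece, so they can be bucket sorted.

Globally we store only two linked lists, one for the order of the distinct $x$-coordinates and one for the $y$-coordinates. To merge a piece at the point $o$ of Lemma~\ref{le:merge}, we splice its sorted coordinates, suitably rotated or reflected, into both lists directly after those of $o$. The piece then lies in an open cell of the grid formed by all earlier coordinates, and $o$ is a corner of this cell. The cell meets no recorded segment. All its points see the same vertices in the same directions, and those close to $o$ see the terminals of the piece. So this is a valid merge, and it takes time linear in the size of the piece. One last scan of the lists computes the ranks. This completes the proof of Theorem~\ref{th:main}.

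% ==================================================================
\section{Fixed Embedding Setting}\label{se:fixed}
% ==================================================================

The construction above changes the embedding: the unused diagonal of a flank may cross many edges at $v_S$. If the embedding must be kept, rectangles are not enough \cite{BLM}. An \emph{ortho-polygon visibility representation} (OPVR) of a 1-plane graph has disjoint simple orthogonal polygons as vertices and lines of sight as edges, and it realizes the given embedding \cite{DG18}. Liotta, Montecchiani and Tappini \cite{LMT21} constructed 3-connected 1-plane graphs all of whose OPVRs have vertex complexity at least 4. We match their bound.

\begin{theorem}\label{th:four}
Every 3-connected 1-plane graph with $n$ vertices has an OPVR of vertex complexity at most 4 and area $O(n^2)$. It can be found by one maximum-flow computation in a network of size $O(n)$.
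\end{theorem}

The reduction to flows follows Biedl et al.\ \cite{BLM} and Di Giacomo et al.\ \cite{DG18}. Charging B-, W- and T-configurations to their outer vertices is the approach of Liotta et al.\ \cite{LMT21}. Our observation is that a cut in the network involves only configurations with no face in common, and these can be counted sharply.

\subsection{From flows to polygons}

Let $G$ be a 3-connected 1-plane graph. For a face $f$ of $G_p$, let $k_f$ and $c_f$ be its numbers of angles at original vertices and at dummy-vertices. Define its \emph{demand} as
\[
d(f)=\begin{cases}2k_f+c_f-4&\text{if $f$ is an inner face,}\\ 2k_f+c_f+4&\text{if $f$ is the outer face.}\end{cases}
\]
Dummy-vertices are not adjacent, so $k_f\ge2$ and $d(f)\ge0$. Euler's formula gives $\sum_f d(f)=4n$.

For a set $Y$ of original vertices, let $\Phi(Y)$ be the set of faces incident to $Y$. Let $Z(Y)$ be the set of original vertices outside $Y$ that are incident to a face of $\Phi(Y)$.

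\begin{lemma}\label{le:flow}
The conclusions of Theorem~\ref{th:four} hold for $G$ if every set $Y$ of original vertices satisfies
\begin{equation}\label{eq:cut}
4|Y|-\sum_{f\in\Phi(Y)}d(f)\le 4|Z(Y)|.
\end{equation}
\end{lemma}

\begin{proof}
The network has a source, a sink, a node for each face, and two nodes $v,v^-$ for each original vertex $v$. There are arcs of capacity 4 from the source to $v$ and from $v^-$ to $v$, and an arc of capacity $d(f)$ from each face $f$ to the sink. Each angle of $f$ at $v$ gives arcs $v\to f$ and $f\to v^-$ of infinite capacity.

Take a cut of finite capacity, and let $Y$ be the set of vertices $v$ whose node $v$ is on the source side. That side also contains $\Phi(Y)$, and it contains $v^-$ for each $v\in Z(Y)$. So the capacity is at least
\[
4(n-|Y|)+\sum_{f\in\Phi(Y)}d(f)+4|Z(Y)|\ge4n .
\]
Hence there is an integral flow of value $4n$, and it saturates all arcs at the source and at the sink.

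For an angle $\alpha$ of $f$ at $v$, let $\beta(\alpha)$ be the flow on its arc $v\to f$ minus the flow on its arc $f\to v^-$. These values sum to 4 around each original vertex and to $d(f)$ around each face $f$. At each vertex the negative values sum to at least $-4$.

Replace each original vertex $v$ of $G_p$ by a facial cycle with one node per incident edge. Its edges correspond to the angles at $v$. At each node of the cycle, prescribe $180^\circ$ inside and $90^\circ$ twice outside. Prescribe four angles of $90^\circ$ at each dummy-vertex. Give the cycle edge of $\alpha$ exactly $|\beta(\alpha)|$ bends, which are convex corners of the cycle if $\beta(\alpha)>0$ and reflex corners otherwise. All other edges have no bends.

Counted in quarter turns, the boundary of the face inside a cycle turns by 4. The boundary of a face $f$ of $G_p$ turns by $2k_f+c_f-d(f)$, which is 4 for inner faces and $-4$ for the outer face. Tamassia \cite{Tam87} proved that any such assignment on a connected plane graph of maximum degree 4 is realized by a planar orthogonal grid drawing, with area quadratic in the number of nodes and bends. In this drawing the cycles are disjoint polygons with at most 4 reflex corners each, and each edge of $G$ is a straight segment. It is the required OPVR.
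\end{proof}

\subsection{The regions of a cut}

We now prove \eqref{eq:cut}. Write $\Phi=\Phi(Y)$ and $Z=Z(Y)$. If all faces at some vertex of $Z$ are in $\Phi$, then moving this vertex to $Y$ increases the left side of \eqref{eq:cut} and decreases the right side. So we assume that no such vertex exists.

Group the faces of $\Phi$ into \emph{regions}, the connected components under sharing an edge of $G_p$. An edge or vertex of $G_p$ is \emph{interior} to a region if all its faces belong to that region. The interior original vertices of the regions are exactly the vertices of $Y$, and every region has at least one. Let $Y_R$ be the set of those in the region $R$. The \emph{surplus} of $R$ is
\[
s(R)=4|Y_R|-\sum_{f\in R}d(f).
\]
The left side of \eqref{eq:cut} is the sum of all surpluses.

A boundary edge of $R$ has a face of $\Phi$ on exactly one side, so it borders no other region. Cutting $R$ out along these edges gives a sphere with $h\ge0$ holes, each bounded by a closed walk without repeated edges. A \emph{corner} of $R$ is a visit of such a walk to a vertex. Let $k$ be the number of corners at original vertices. For $i=1,2,3$, let $c_i$ be the number of corners at dummy-vertices that span $i$ angles of $R$.

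\begin{lemma}\label{le:surplus}
If $s(R)>0$, then $h=1$ and $R$ has one of the following types:
\begin{enumerate}
\item[(B)] $k=2$, $c_3=1$, $c_1=0$, and $s(R)=1$;
\item[(W)] $k=2$, $c_3=2$, and $s(R)=2$;
\item[(T)] $k=3$, $c_3=3$, and $s(R)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ have $F$ faces, $E$ interior edges and $D$ interior dummy-vertices. Euler's formula gives $|Y_R|+D-E+F=2-h$. The face lengths sum to $2E+k+c_1+c_2+c_3$, and the numbers $c_f$ sum to $4D+c_1+2c_2+3c_3$. For every face, $d(f)$ is at least twice its length minus $c_f+4$, with equality for inner faces. Therefore
\[
s(R)\le 4(|Y_R|+D-E+F)-2k-c_1+c_3=8-4h-2k-c_1+c_3 .
\]
Equality holds unless $R$ contains the outer face, in which case $s(R)$ is smaller by 8.

If $h=0$, then $R$ contains the outer face and $s(R)=0$. Each boundary walk has length at least 3 and no two consecutive dummy-vertices. Hence $k\ge2h$ and $c_1+c_2+c_3\le k$, which gives $s(R)\le8-4h-k\le 8-6h$. So a positive surplus requires $h=1$, that $R$ does not contain the outer face, and that $4-2k-c_1+c_3>0$. The three types are the only solutions.
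\end{proof}

Let $R$ have positive surplus. The original vertices on its boundary are its \emph{poles}. They are distinct, since $G_p$ is simple and the boundary repeats no edge, and they belong to $Z$. A \emph{hook} is a boundary path $a,p,b$ whose middle vertex is a dummy-vertex with three angles in $R$. The boundary of a region of type W or T consists of two or three hooks. The boundary of a region of type B consists of one hook and the edge of $G$ between its poles, which may be crossed.

\subsection{Proof of Theorem~\ref{th:four}}

Suppose first that some region $R$ has type W, or has type B with an uncrossed edge between its poles. Let $a,b$ be its poles. Every dummy-vertex on the boundary of $R$ is the middle of a hook, and both edges of $G$ through it end in poles. So every neighbor in $G$ of a vertex of $Y_R$ is in $Y_R\cup\{a,b\}$. As $G$ is 3-connected, $Y_R=V(G)\setminus\{a,b\}$. Then $R$ is the only region, and \eqref{eq:cut} holds because $s(R)\le2$ and $|Z|=2$.

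Otherwise, the regions of positive surplus are $n_B$ regions of type B and $n_T$ regions of type T. It suffices to prove $n_B+n_T\le4|Z|$.

For each of their $n_B+3n_T$ hooks $a,p,b$, draw an arc from $a$ to $b$ that closely follows the hook, in the face containing the fourth angle at $p$. Different hooks share no edge. So we can draw the arcs such that they meet each other and $G$ only in their ends. Let $m$ be the number of pairs of vertices that are joined by an arc. These pairs form a simple planar graph on $Z$, so $m\le3|Z|$.

No pair $a,b$ is joined by three arcs. Three arcs would divide the sphere into three parts, and the connected graph $G-\{a,b\}$ would lie in one of them. One of the arcs does not border this part. The dummy-vertex of its hook lies in a part bordered by that arc, and so do the two neighbors of this dummy-vertex other than $a$ and $b$. These are vertices of $G-\{a,b\}$, a contradiction. Consequently
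\[
n_B+3n_T\le2m .
\]

Two regions of type B cannot have the same poles $a,b$, since the edge $ab$ would then be on the boundary of both. Hence $n_B\le m$, and
\[
3(n_B+n_T)=(n_B+3n_T)+2n_B\le4m\le12|Z| .
\]
This proves \eqref{eq:cut}, and Lemma~\ref{le:flow} gives Theorem~\ref{th:four}.\qed

% ==================================================================
\section{Conclusions and Open Problems}\label{se:concl}
% ==================================================================

We have determined the vertex shapes needed for visibility representations of 1-planar graphs in two settings. If the crossings are unrestricted, rectangles suffice for all 1-planar graphs. If a 1-planar embedding of a 3-connected graph must be kept, four reflex corners per vertex suffice, and by \cite{LMT21} they may be necessary.

Our RVRs can have many crossings on a single edge. Is there a constant $k$ such that every 1-planar graph has an RVR with at most $k$ crossings per edge? By \cite{BLM}, such a $k$ must be at least 2.

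The edge bound $6n-20$ also leaves room for 2-planar graphs, which have at most $5n-10$ edges \cite{PT97}. Does every 2-planar graph have an RVR? Our proof does not extend directly, since it depends on every group of crossing edges being enclosed in a 4-face.

Finally, can the representation of Theorem~\ref{th:four} be computed in linear time, for instance from rectangular duals in place of flows?

\end{document}
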